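# A short proof of the structure theorem for orbits of real forms in complex flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani, Medori and Nacinovich showed that every orbit of a real form in a complex flag manifold fibres over a canonical real flag manifold, its real core. The components of the fibres are simply connected towers of holomorphic fibrations, built from Euclidean spaces and flag domains. We give a short proof from textbook facts. The core is real because an interval is connected, and the fibre is described by a single contracting flow. The proof also shows that two steps always suffice in the tower.

## 1. The theorem, and what is new

Let $G$ be a connected complex semisimple Lie group and $G_0$ a connected real form. Their Lie algebras are $\mathfrak g$ and $\mathfrak g_0$, and a bar denotes conjugation with respect to $\mathfrak g_0$. For a parabolic subalgebra $\mathfrak q\subset\mathfrak g$, with nilradical $\mathfrak q^n$ and parabolic subgroup $Q$, let
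$$M_{\mathfrak q}=G_0/(G_0\cap Q)\subset G/Q$$
be the orbit of the base point. Every $G_0$-orbit in a flag manifold of $G$ has this form. A *flag domain* is an open orbit of a connected real form in a complex flag manifold. A point is allowed.

There are two natural operations on $\mathfrak q$.

- The *weakly nondegenerate reduction* $r\mathfrak q$ is the largest complex subalgebra with $\mathfrak q\subset r\mathfrak q\subset\mathfrak q+\bar{\mathfrak q}$.
- The *CR weakening* is $w\mathfrak q=\mathfrak q^n+(\mathfrak q\cap\bar{\mathfrak q})$.

Following [AMN, §7], apply them alternately:
$$\mathfrak q,\quad r\mathfrak q,\quad wr\mathfrak q,\quad rwr\mathfrak q,\quad\dots\tag{1}$$

**Theorem A** (Structure theorem [AMN, Theorem 7.2]). *The sequence (1) is eventually constant. Let $\mathfrak e$ be its limit, and call $M_{\mathfrak e}$ the real core of $M_{\mathfrak q}$. Then:*

1. *$\bar{\mathfrak e}=\mathfrak e$.*
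2. *$M_{\mathfrak e}$ is a real flag manifold. The $G_0$-equivariant projection $M_{\mathfrak q}\to M_{\mathfrak e}$ has complex fibres with finitely many connected components, and these are simply connected.*
3. *Each component of a fibre is a tower of holomorphic fibrations, in which each fibre is the product of a complex Euclidean space and a flag domain.*

### Previous work

Wolf [W] founded the theory of these orbits and proved that flag domains are simply connected [W, Theorem 5.4]. The reduction $r$ is due to Medori and Nacinovich [MN]. An earlier form of Theorem A is in [AMN0], where the components of the fibres are also stated to retract onto open orbits.

The simplest proof I know of is the one in [AMN]. It uses:

- the structure of the isotropy groups (Propositions 3.2 and 3.4, Theorem 5.1);
- two special kinds of Weyl chambers, called $S$-fit and $V$-fit (Lemma 4.3);
- simple-root calculations for $w$ and $r$ in these chambers (Lemma 5.6, Propositions 5.7 and 6.3, Theorem 6.4);
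- an analysis of the fibre of each step of (1) (Theorem 5.10);
- the theory of CR algebras in [MN], and Wolf's theorem.

### What is new

We use no Weyl chambers, simple roots or CR theory, and we treat the whole fibre at once. For parabolic subalgebras, write
$$\mathfrak p\preceq\mathfrak q\quad\text{if}\quad \mathfrak q\cap\bar{\mathfrak q}\subset\mathfrak p\subset\mathfrak q+\bar{\mathfrak q}.$$
These two inclusions alone imply everything that Theorem A says about the fibres, in a sharper form.

**Theorem B.** *If $\mathfrak p\preceq\mathfrak q$, then $G_0\cap Q\subset G_0\cap P$. The fibres of the resulting bundle $M_{\mathfrak q}\to M_{\mathfrak p}$ are complex submanifolds of $G/Q$ with finitely many components. Each component is simply connected, and is a holomorphically locally trivial bundle with fibre $\mathbb C^k$ over a flag domain, for some $k\ge0$.*

Section 3 shows that $\bar{\mathfrak e}=\mathfrak e\preceq\mathfrak q$, by an open-and-closed argument. Section 4 proves Theorem B and deduces Theorem A. No result of [AMN] or [MN] is assumed, and Wolf's theorem is reproved in a few lines. Section 5 is not needed for the proofs. It compares our tower with the original one and corrects two auxiliary assertions of [AMN].

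Two ideas are borrowed. The elements $A+\varepsilon\bar A$ and $A+\bar A$ used below appear in [AMN, proof of Theorem 5.3 and start of §7]. Fibring a variety by the limit of a flow is the method of Białynicki-Birula [BB].

## 2. Standard facts and notation

The centre of $G$ acts trivially on flag manifolds, so we take $G$ adjoint. Conjugation then lifts to $G$, and $G_0$ is the identity component of its fixed group. Besides the basic description of parabolic subgroups, we use the following textbook facts. General references are [Bo] and [Kn].

**(F1)** The intersection of two parabolic subgroups is connected and contains a maximal torus of $G$ [Bo, §14].

**(F2)** The centralizer in $G$ of a subset of a Cartan subalgebra is a connected reductive algebraic group.

**(F3)** An algebraic homogeneous space of a complex unipotent group is isomorphic to some $\mathbb C^k$. A real algebraic group has finitely many components.

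**(F4)** Every compact subgroup of $G_0$ lies in a maximal compact subgroup $K$. The group $K$ is connected, and its adjoint orbits are simply connected. There is an $\operatorname{Ad}K$-stable subspace $\mathfrak m\subset\mathfrak g_0$ such that $(X,k)\mapsto\exp(X)k$ is a diffeomorphism $\mathfrak m\times K\to G_0$.

Fix $\mathfrak q$, and let $\mathfrak h=\bar{\mathfrak h}$ be the complexification of a Cartan subalgebra of $\mathfrak q\cap\mathfrak g_0$. It is a Cartan subalgebra of $\mathfrak q\cap\bar{\mathfrak q}$. All of these are conjugate, so by (F1) it is a Cartan subalgebra of $\mathfrak g$ (as in [Ak, Corollary 2.2]). Every $\mathfrak p\preceq\mathfrak q$ contains $\mathfrak h$.

Let $\mathfrak h_{\mathbb R}\subset\mathfrak h$ be the real subspace on which all roots are real. It is stable under conjugation. For $A\in\mathfrak h_{\mathbb R}$ put
$$\mathfrak g(A)=\mathfrak h\oplus\bigoplus_{\alpha(A)\ge0}\mathfrak g^\alpha .$$
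These are exactly the parabolic subalgebras containing $\mathfrak h$. The nilradical of $\mathfrak g(A)$ is the sum of the root spaces with $\alpha(A)>0$. The conjugate of $\mathfrak g(A)$ is $\mathfrak g(\bar A)$.

## 3. The core is real

If $\mathfrak p\preceq\mathfrak q$, then conjugating the defining inclusions gives
$$\mathfrak q\cap\bar{\mathfrak q}\subset\mathfrak p\cap\bar{\mathfrak p}\subset\mathfrak p+\bar{\mathfrak p}\subset\mathfrak q+\bar{\mathfrak q}.\tag{2}$$
In particular, $\preceq$ is transitive.

**Lemma 1.** *Let $\mathfrak p=\mathfrak g(A)$, and put $\mathfrak p_t=\mathfrak g\big((1-t)A+t\bar A\big)$ for $0\le t\le1$. Then $r\mathfrak p$ exists, and $\mathfrak p_t$, $w\mathfrak p$ and $r\mathfrak p$ are parabolic subalgebras $\preceq\mathfrak p$.*

*Proof.* A convex combination of $\alpha(A)$ and $\alpha(\bar A)$ is nonnegative if both are nonnegative, and negative if both are negative. Hence $\mathfrak p_t\preceq\mathfrak p$.

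For small $t>0$, the roots of $\mathfrak p_t$ are those with $\alpha(A)>0$ and those with $\alpha(A)=0\le\alpha(\bar A)$. For such $t$ we therefore have $\mathfrak p_t=w\mathfrak p$.

Let $V$ be the largest $\operatorname{ad}\mathfrak p$-stable subspace of $\mathfrak p+\bar{\mathfrak p}$. It contains every subalgebra between $\mathfrak p$ and $\mathfrak p+\bar{\mathfrak p}$. Since $V=\mathfrak p+(V\cap\bar{\mathfrak p})$, we have $[V,V]\subset V+\bar{\mathfrak p}\subset\mathfrak p+\bar{\mathfrak p}$. The space $[V,V]$ is also $\operatorname{ad}\mathfrak p$-stable, so $[V,V]\subset V$. Thus $V=r\mathfrak p$. It is parabolic because it contains $\mathfrak p$. ∎

**Proposition 2.** *The sequence (1) is eventually constant, and its limit satisfies $\bar{\mathfrak e}=\mathfrak e\preceq\mathfrak q$.*

*Proof.* By Lemma 1 and (2), the intersection $\mathfrak p\cap\bar{\mathfrak p}$ increases as $\mathfrak p$ runs through (1), so it is eventually constant. From then on the steps $r$ change nothing, because
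$$r\mathfrak p=\mathfrak p+(r\mathfrak p\cap\bar{\mathfrak p})\subset\mathfrak p+(r\mathfrak p\cap\overline{r\mathfrak p})=\mathfrak p .$$
The steps $w$ can only shrink the algebra. So the sequence stabilizes at a parabolic $\mathfrak e\preceq\mathfrak q$ with $r\mathfrak e=w\mathfrak e=\mathfrak e$.

Take the path $\mathfrak e_t$ of Lemma 1, which runs from $\mathfrak e$ to $\bar{\mathfrak e}$, and let
$$S=\{t\in[0,1]:\mathfrak e_t=\mathfrak e\}.$$
Fix $s\in[0,1]$. Nonzero root values keep their signs under small perturbations, so
$$\mathfrak e_s^n\subset\mathfrak e_t\subset\mathfrak e_s\qquad\text{for all $t\in[0,1]$ near $s$.}$$

*$S$ is open.* If $s\in S$ and $t$ is near $s$, then $\mathfrak e_t$ contains both $\mathfrak e^n$ and $\mathfrak e\cap\bar{\mathfrak e}$. Hence $\mathfrak e=w\mathfrak e\subset\mathfrak e_t\subset\mathfrak e$.

*$S$ is closed.* If $s$ is a limit of points of $S$, then $\mathfrak e\subset\mathfrak e_s\subset\mathfrak e+\bar{\mathfrak e}$. Hence $\mathfrak e\subset\mathfrak e_s\subset r\mathfrak e=\mathfrak e$.

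Since $0\in S$, also $1\in S$. That is, $\bar{\mathfrak e}=\mathfrak e$. ∎

## 4. The fibres

### A contracting flow

Let $\mathfrak p=\mathfrak g(A)$. Put
$$B=A+\bar A\in\mathfrak h\cap\mathfrak g_0,\qquad a_t=\exp(-tB)\in G_0 .$$
Every root $\alpha$ of $\mathfrak p\cap\bar{\mathfrak p}$ has $\alpha(B)\ge0$, with equality exactly when $\alpha(A)=\alpha(\bar A)=0$. Therefore
$$\mathfrak p\cap\bar{\mathfrak p}=\mathfrak l\oplus\mathfrak u .$$
Here $\mathfrak l$ is the centralizer of $\{A,\bar A\}$ in $\mathfrak g$, and the ideal $\mathfrak u$ is the sum of the root spaces of $\mathfrak p\cap\bar{\mathfrak p}$ with $\alpha(B)>0$. Both are stable under conjugation.

The corresponding connected groups are the reductive group $L=Z_G(A,\bar A)$ and the unipotent group $U=\exp\mathfrak u$. Since $P\cap\bar P$ is connected, it equals $LU$. Moreover
$$\lim_{t\to+\infty}a_t\,(lu)\,a_t^{-1}=l\qquad(l\in L,\ u\in U).\tag{3}$$
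In particular, the product $LU$ is semidirect.

Put $L_0=L\cap G_0$ and $U_0=U\cap G_0$. An element of $G_0\cap P$ also lies in $\bar P$, so it has the form $lu$. Then $l\in G_0$ by (3), because $G_0$ is closed. Thus
$$G_0\cap P=L_0U_0=U_0L_0 .\tag{4}$$
The group $U_0$ is connected, since (3) joins each of its elements to the identity within $U_0$.

**Lemma 3** (Wolf). *Flag domains are simply connected.*

*Proof.* Keep the notation above, and suppose that $M_{\mathfrak p}$ is open in $G/P$. Then $\mathfrak g=\mathfrak g_0+\mathfrak p$. Applying $Z\mapsto Z-\bar Z$ gives $i\mathfrak g_0\subset\mathfrak p+\bar{\mathfrak p}$, so $\mathfrak g=\mathfrak p+\bar{\mathfrak p}$.

Thus no root is negative on both $A$ and $\bar A$. Replacing $\alpha$ by $-\alpha$, we see that none is positive on both. Hence a root vanishes on
$$C=i(A-\bar A)\in\mathfrak g_0$$
if and only if it vanishes on both $A$ and $\bar A$. By (F2), $L=Z_G(C)$.

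The operator $\operatorname{ad}C$ is diagonalizable with imaginary eigenvalues, so $\exp(\mathbb RC)$ lies in a maximal compact subgroup $K$ of $G_0$. By uniqueness of the decomposition in (F4), an element $\exp(X)k$ commutes with $\exp(\mathbb RC)$ exactly when $[C,X]=0$ and $k\in Z_K(C)$. So (4) becomes
$$G_0\cap P=U_0\,\exp(\mathfrak m\cap\mathfrak l)\,Z_K(C).$$
The bundle $G_0/Z_K(C)\to M_{\mathfrak p}$ therefore has connected fibres. Its total space is diffeomorphic to $\mathfrak m\times\operatorname{Ad}(K)C$, which is simply connected. Hence so is its base. ∎

### Proof of Theorem B

The group $Q\cap\bar Q$ is connected and its Lie algebra lies in $\mathfrak p$. Hence $G_0\cap Q\subset Q\cap\bar Q\subset P$, and we obtain a homogeneous bundle $M_{\mathfrak q}\to M_{\mathfrak p}$.

Write $\mathfrak p=\mathfrak g(A)$ and use the notation above. Let $x$ be the base point of $G/Q$. It is fixed by $a_t$, since $B\in\mathfrak h\subset\mathfrak q$. By (4), the fibre through $x$ is
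$$F=L_0U_0\,x .$$
The other fibres are $G_0$-translates of $F$, so it suffices to study $F$.

**Step 1: $L_0x$ is open in $Lx$, and $U_0x$ is open in $Ux$.**
Let $\mathfrak s$ be $\mathfrak l$ or $\mathfrak u$. Since $\mathfrak s\subset\mathfrak q+\bar{\mathfrak q}$, each root vector $Z\in\mathfrak s$ lies in $\mathfrak q$ or in $\bar{\mathfrak q}$. In the second case, write $Z=(Z+\bar Z)-\bar Z$. As $\mathfrak s=\bar{\mathfrak s}$ and $\mathfrak h\subset\mathfrak q$, we get
$$\mathfrak s=(\mathfrak s\cap\mathfrak g_0)+(\mathfrak s\cap\mathfrak q).$$
So the real orbit and the complex orbit have the same tangent space at $x$.

**Step 2: $U_0x=Ux$.**
Let $u\in U$. By (3), $a_tux=(a_tua_t^{-1})x$ tends to $x$ in $Ux$. By Step 1, it lies in $U_0x$ for large $t$. Since $a_t$ normalizes $U_0$ and fixes $x$, it follows that $ux\in a_t^{-1}U_0x=U_0x$.

**Step 3: the bundle.**
Define
$$\rho:LUx\longrightarrow Lx,\qquad\rho(y)=\lim_{t\to+\infty}a_ty .$$
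By (3), the limit exists and $\rho(lux)=lx$. So $\rho$ is an equivariant map between homogeneous spaces of the complex group $LU$, which acts on $Lx$ through its quotient $L$. Such a map is a holomorphically locally trivial bundle. Its fibre over $lx$ is $lUx$, which is isomorphic to $\mathbb C^k$ by (F3). By Step 2,
$$F=L_0Ux=\rho^{-1}(L_0x).$$
Thus $F$ is open in the complex submanifold $LUx$ of $G/Q$, and is a holomorphic $\mathbb C^k$-bundle over $L_0x$.

**Step 4: the base.**
Write $\mathfrak q=\mathfrak g(A')$. Then $\mathfrak l\cap\mathfrak q$ is the sum of the nonnegative eigenspaces of $\operatorname{ad}A'$ on $\mathfrak l$, so it is parabolic in $\mathfrak l$. Hence $Lx$ is a flag manifold of the semisimple group $L/Z(L)$. The identity component of $L_0$ acts on it through a connected real form.

The group $L_0$ is open in the group of real points of $L$, so it has finitely many components by (F3). By Step 1, $L_0x$ is therefore a finite disjoint union of flag domains $D$. The components of $F$ are the $\mathbb C^k$-bundles $\rho^{-1}(D)\to D$. They are simply connected by Lemma 3, applied to $L/Z(L)$. ∎

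### Proof of Theorem A

Proposition 2 gives the stabilization and part 1. Since $\mathfrak e=\bar{\mathfrak e}$, the group $G_0\cap E$ is a real parabolic subgroup of $G_0$. That is, $M_{\mathfrak e}$ is a real flag manifold.

Since $\mathfrak e\preceq\mathfrak q$, Theorem B applies to $M_{\mathfrak q}\to M_{\mathfrak e}$. This is the projection of [AMN], because an equivariant map is determined by the image of the base point. Theorem B gives the rest of part 2.

For part 3, take the tower
$$\rho^{-1}(D)\longrightarrow D\longrightarrow\{\mathrm{pt}\}.$$
Its fibres are $\mathbb C^k\times\{\mathrm{pt}\}$ and $\mathbb C^0\times D$. ∎

Since $\rho$ is $(G_0\cap E)$-equivariant, these maps on the fibres also fit together into a $G_0$-equivariant factorization
$$M_{\mathfrak q}=G_0\times_{G_0\cap E}F\longrightarrow G_0\times_{G_0\cap E}L_0x\longrightarrow M_{\mathfrak e}.$$

## 5. Comparison with the original tower

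**The tower given by (1).** Theorem B also describes the longer tower used in [AMN]. For a term $\mathfrak p$ of (1), let $F_{\mathfrak p}$ be the fibre of $M_{\mathfrak p}\to M_{\mathfrak e}$ through the base point. It is a complex submanifold of $G/P$, since $\mathfrak e\preceq\mathfrak p$.

The projections between flag manifolds restrict to holomorphic $(G_0\cap E)$-equivariant maps $F_{\mathfrak p}\to F_{r\mathfrak p}$ at the steps $r$, and $F_{w\mathfrak p}\to F_{\mathfrak p}$ at the steps $w$. The latter maps are biholomorphic, because $w\mathfrak p\subset\mathfrak p$ and $w\mathfrak p\preceq\mathfrak p$ force the two isotropy groups in $G_0$ to be equal. So (1) gives a tower of smooth bundles with holomorphic projections. By Theorem B applied to $r\mathfrak p\preceq\mathfrak p$, the components of their fibres are $\mathbb C^k$-bundles over flag domains.

**These bundles need not be products.** Theorem 5.10 of [AMN] asserts that they are. The following example shows that this can fail. So part 3 of Theorem A holds as stated, but its tower cannot always be the one given by (1).

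Let $G_0=SU(3,1)$. Consider the pairs $\ell\subset W$ in $\mathbb C^4$, where $\ell$ is an isotropic line and $W\ne\ell^\perp$ is a hyperplane. By Witt's theorem they form one orbit $M_{\mathfrak q}$. Let $\mathfrak p\supset\mathfrak q$ be the stabilizer of $\ell$.

Both $M_{\mathfrak q}$ and $M_{\mathfrak p}=S^5$ are real hypersurfaces in their flag manifolds. A dimension count shows that $\mathfrak q+\bar{\mathfrak q}$ and $\mathfrak p+\bar{\mathfrak p}$ both have codimension one in $\mathfrak g$, so they are equal. As $\mathfrak p$ is a maximal subalgebra, $r\mathfrak q=\mathfrak p$. Next, $w\mathfrak p$ is the stabilizer of $\ell\subset\ell^\perp$. It is stable under conjugation, so it equals $\mathfrak e$.

Thus the only step with a nontrivial fibre is $M_{\mathfrak q}\to S^5$. Its fibre is $\mathbb{CP}^2\setminus\{\mathrm{pt}\}$, the total space of $\mathcal O(1)\to\mathbb{CP}^1$.

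Suppose this fibre were biholomorphic to $\mathbb C^k\times D$ with $D$ a flag domain. Its holomorphic functions are constant by Hartogs' theorem, so $k=0$. A connected semisimple group would then act on it transitively by biholomorphisms. The vector fields of this action extend to $\mathbb{CP}^2$, again by Hartogs' theorem. So the group acts projectively and fixes the missing point. By complete reducibility it preserves a line avoiding that point, which contradicts transitivity.

**Algebraic arc components.** Example 11.5 of [AMN] concerns a projection $M\to M_a$ for $SL_7(\mathbb R)$ to which Theorem B applies. It states that the fibres have fundamental group $\mathbb Z_2$. A direct check agrees with Theorem B instead. The isotropy groups of $M$ and $M_a$ have maximal compact subgroups
$$S\big(O_1\times(O_1\times SO_2)\times SO_2\times O_1\big)\subset S\big(O_1\times O_3\times O_2\times O_1\big).$$
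The fibre is homotopy equivalent to their quotient, which is two disjoint copies of $S^2$.
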